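\documentclass[12pt,draftclsnofoot,onecolumn,romanappendices]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Minimum Energy Transmission of Correlated Sources over a Gaussian Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lossless transmission of correlated discrete memoryless sources over a Gaussian multiple access channel is studied when energy is limited and bandwidth is not. Correlated signals add coherently at the receiver, which makes separate source and channel coding suboptimal. The set of achievable energies is characterized for any number $L$ of users and any finite-alphabet source distribution. The lower bound compares the receiver with a fictitious one, which observes the uncoded sources through a block-fading Gaussian side information channel. The upper bound uses a hybrid digital-analog scheme, in which each user sends uncoded polynomials of its source block, followed by a bin index. The two bounds are shown to meet when the fading distribution is optimized, whereas a static side information state does not suffice. Polynomials of degree $p$ come within a factor $1+(L-1)\rho^{p+1}$ of the minimum energy, where $\rho$ is the largest pairwise maximal correlation. Then, for a bivariate Gaussian source, the minimum energy is determined up to a term that vanishes with the distortion. The energy saved over separate coding is at least twice that saved by a linear analog layer.
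\end{abstract}

\begin{IEEEkeywords}
Correlated sources, fading side information, hybrid digital-analog transmission, joint source-channel coding, minimum energy, multiple access channel.
\end{IEEEkeywords}

\section{Introduction}

Battery-powered sensors that report to a fusion center usually have correlated measurements, and they are often short of energy rather than bandwidth. Correlation can save energy in two ways. The measurements can be compressed to their joint entropy \cite{SW}. They can also be mapped to correlated waveforms, which add coherently at the receiver. The two uses are in conflict, since good compression leaves almost no correlation between the transmitted signals. We study the best compromise, modeled as the transmission of correlated sources over a Gaussian multiple access channel (MAC) with minimum energy.

Separate source and channel coding is optimal when the sources are independent, in which case the minimum energy follows from \cite{Verdu}, and when the channels are orthogonal \cite{Barros}. Sources made of one common part and independent private parts are treated in \cite{SWMAC}. For arbitrary sources, Cover, El Gamal and Salehi \cite{CES} show that separation fails, and give a scheme that passes correlation to the channel inputs symbol by symbol. Dueck \cite{Dueck} shows that this scheme is suboptimal, and Padakandla \cite{Padakandla} improves it with codes of fixed block length. Low-density generator matrices have been used to preserve correlation in practical designs \cite{GarciaFrias}. The general problem has been open since \cite{CES}. To the best of our knowledge, this includes the Gaussian MAC with unlimited bandwidth.

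The known necessary conditions limit the correlation between the inputs. They do so through the maximal correlation and the spectrum of the source \cite{Witsenhausen,Kang}, or by conditioning on a memoryless variable that makes the sources independent \cite{LapidothWigger,Guler}. For a bivariate Gaussian source with matched bandwidth, uncoded transmission is optimal below a signal-to-noise ratio threshold \cite{LapidothTinguely}. The work closest to ours is that of Jain \emph{et al.} \cite{Jain}, who pose the minimum energy problem for this source and give upper and lower bounds that do not meet in general.

Our approach has a parallel in a point-to-point problem. Estella Aguerri and G\"und\"uz \cite{EG} consider a receiver holding an uncoded noisy copy of the source, whose gain is drawn at random once per block. They find that averaging over this gain can make an analog scheme meet a lower bound that it misses when the gain is static. The MAC has no such side information. We introduce it as a device in the converse, and choose the distribution of its gain.

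In this paper, we characterize the achievable energies for every finite-alphabet source and every number of users. We first show that a fading distribution yields a lower bound whenever, on average, it cancels the coherent gain of every signal that the users can form. This requirement is a sequence of moment constraints on a single-letter side information channel. We then propose a scheme that sends uncoded products of source symbols, followed by Slepian--Wolf bin indices. Its amplitudes turn out to be the Lagrange multipliers of the moment constraints, so the two bounds coincide. We also bound the loss caused by limiting the degree of the products.

Next, we consider the bivariate Gaussian source of \cite{Jain}. We obtain a lower bound at every distortion, and show that its gap to the minimum energy vanishes at high resolution. We do not solve the problem with finite bandwidth, or the Gaussian source problem at a fixed distortion.

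Two of our tools are borrowed. The first is the concavity of mutual information in the gains of parallel Gaussian channels, due to Payar\'o and Palomar \cite{Payaro}. The second is the analysis of noisy products of symbols. These were proposed as codes by Sourlas \cite{Sourlas}, and are studied in statistics as spiked tensor models \cite{Lesieur,Barbier,CMX}. Lemma~\ref{lem:poly} below is a conditional version of one half of the formula of Chen, Mourrat and Xia \cite{CMX}. We give a direct proof, which follows their use of convexity.

Throughout, logarithms are natural and $[n]\triangleq\{1,\dots,n\}$. Subscripts index users and square brackets index time. We write $|\cdot|$ for the Euclidean norm, $\ip{\cdot}{\cdot}$ for the entrywise inner product, $\preceq$ for the positive semidefinite order, and $\otimes$ for the Kronecker product. We define $\mmse(A|Y)\triangleq\E|A-\E[A|Y]|^2$. The letter $Z$ stands for a standard Gaussian vector independent of the sources.

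Section~\ref{sec:model} describes the model, and Section~\ref{sec:prelim} introduces the fading side information. The bounds are derived in Section~\ref{sec:bounds} and shown to meet in Section~\ref{sec:opt}. Section~\ref{sec:finite} treats schemes of finite degree and gives examples. Section~\ref{sec:gauss} considers Gaussian sources, and Section~\ref{sec:concl} concludes.

\section{System Model}\label{sec:model}

Let $S=(S_1,\dots,S_L)$ have distribution $P$ with finite support $\mathcal S$, and let $K\triangleq|\mathcal S|$. The support of $S_l$ is $\mathcal S_l$, with $|\mathcal S_l|\ge2$. The block $S^n=(S[1],\dots,S[n])$ consists of independent copies of $S$. User $l$ observes $S_l^n$ and transmits $X_l=x_l(S_l^n)\in\R^N$. The receiver observes
\begin{equation}
Y=X+Z,\qquad X=x(S^n)\triangleq\sum_{l=1}^L x_l(S_l^n),
\end{equation}
and estimates $S^n$. The number of channel uses $N$ is unconstrained. Fixed channel gains and other noise variances only rescale the energies.

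A vector $(E_1,\dots,E_L)$ is \emph{achievable} if there is a sequence of codes, with $n\to\infty$, whose block error probability vanishes and for which $\limsup\frac1n\E|X_l|^2\le E_l$ for every $l$. The \emph{energy region} $\mathcal E$ is the closure of the set of achievable vectors. It is convex by time sharing, and increasing a coordinate preserves membership. It is therefore determined by the \emph{minimum weighted energy}
\begin{equation}
W^*(\mu)\triangleq\min_{(E_1,\dots,E_L)\in\mathcal E}\ \sum_{l=1}^L\mu_lE_l,\qquad \mu_1,\dots,\mu_L>0.
\end{equation}
We fix $\mu$ and label the users so that $\mu_1\le\dots\le\mu_L$. With $\mu_0\triangleq0$, we define
\begin{equation}
\nu_i\triangleq\mu_i-\mu_{i-1},\qquad V_i\triangleq(S_1,\dots,S_{i-1}),\qquad i\in[L],
\end{equation}
where $V_1$ is a constant. The \emph{total energy} corresponds to $\mu=(1,\dots,1)$, for which only $\nu_1$ is nonzero.

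\section{Preliminary Results}\label{sec:prelim}

We first recall an inequality that compares two Gaussian observations of the same source. It is used in both the converse and the achievability proof. We then define the side information channel.

\subsection{Background: Concavity of Mutual Information}

\begin{lemma}\label{lem:tangent}
Let $A$ and $B$ be square-integrable random vectors, jointly distributed with $V$. Let $Y_A$ and $Y_B$ be obtained by adding independent standard Gaussian noise to them. Then
\begin{equation}
2I(B;Y_B|V)\le 2I(A;Y_A|V)-\mmse(A|V,Y_A)+\mmse(B|V,Y_A).
\end{equation}
\end{lemma}

\begin{proof}
By conditioning, we may take $V$ constant. Put $A_1=A$, $A_2=B$, $O=(\sqrt{t_1}A_1+Z_1,\sqrt{t_2}A_2+Z_2)$ and $\phi(t_1,t_2)=2I(A,B;O)$. For $t_1,t_2>0$, it is known \cite{GSV,Payaro} that
\[
\frac{\partial\phi}{\partial t_a}=\mmse(A_a|O),\qquad
\frac{\partial^2\phi}{\partial t_a\partial t_b}=-\E\|\mathrm{Cov}(A_a,A_b|O)\|_F^2 .
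\]
Given $O$, draw two independent posterior samples of $(A_1,A_2)$, and let $\kappa_a$ be the inner product of their centered $a$-th components. Then $\|\mathrm{Cov}(A_a,A_b|O)\|_F^2=\E[\kappa_a\kappa_b|O]$. Hence, the Hessian is negative semidefinite and $\phi$ is concave. Bound $\phi(0,1)$ by the tangent plane at $(1,\epsilon)$, and let $\epsilon\to0$.
\end{proof}

\subsection{Block-Fading Side Information}

Let $e(s)\in\R^K$ be the indicator vector of $s\in\mathcal S$, and let $\Delta\triangleq\mathrm{diag}(P)$. A \emph{side information gain} is a $K\times K$ matrix $\gamma\succeq0$. It defines the channel
\begin{equation}\label{eq:SI}
T_\gamma=\gamma^{1/2}e(S)+Z.
\end{equation}
Any uncoded observation $u(S)+Z$ is equivalent to (\ref{eq:SI}) with $\gamma(s,s')=\ip{u(s)}{u(s')}$.

Given $(V_i,T_\gamma)$, draw $S'$ from the posterior of $S$, independently of $S$. Let the matrix $Q_i(\gamma)$ be the joint distribution of $(S,S')$. It is the second moment of $\E[e(S)|V_i,T_\gamma]$, so $0\preceq Q_i(\gamma)\preceq\Delta$. Both of its marginals equal $P$, and it is continuous in $\gamma$. We define
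\begin{equation}
\eta_i(\gamma)\triangleq2H(S|V_i,T_\gamma),\qquad
J_i(\gamma)\triangleq\eta_i(\gamma)+\ip{\gamma}{\Delta-Q_i(\gamma)}.
\end{equation}
The last term equals $\mmse(\gamma^{1/2}e(S)|V_i,T_\gamma)$, which is at most $\E|Z|^2=K$. Therefore the closure
\begin{equation}
\mathcal T_i\triangleq\mathrm{cl}\,\{(J_i(\gamma),Q_i(\gamma)):\gamma\succeq0\}
\end{equation}
is compact. We call its elements \emph{states}. It contains the \emph{perfect state} $(0,\Delta)$, because for $\gamma=rI$ the probability of misidentifying $S$ decays exponentially in $r$. Lemma~\ref{lem:tangent}, applied to two gains, gives
\begin{equation}\label{eq:subgrad}
J\le\eta_i(\gamma')+\ip{\gamma'}{\Delta-Q}\qquad\text{for all }(J,Q)\in\mathcal T_i,\ \gamma'\succeq0.
\end{equation}
A \emph{fading distribution} is a tuple $\pi=(\pi_1,\dots,\pi_L)$, where $\pi_i$ is a probability measure on $\mathcal T_i$. As in \cite{EG}, the state is drawn once and held fixed over the source block.

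For each user, choose $b_l:\mathcal S_l\to\R^{d_l}$, with $d_l=|\mathcal S_l|-1$, such that $b_l(S_l)$ has zero mean and identity covariance. Let $B_l$ be the $K\times d_l$ matrix whose row $s$ is $b_l(s_l)^T$. For $k\ge1$, define
\begin{equation}\label{eq:Mk}
B^{(k)}\triangleq[\,B_1^{\otimes k}\ \cdots\ B_L^{\otimes k}\,],\qquad
M_k(Q)\triangleq B^{(k)T}\big(\Delta^{\otimes k}-Q^{\otimes k}\big)B^{(k)}.
\end{equation}
Thus $M_k(Q)$ is the error covariance in estimating the $L$ products $b_l(S_l[1])\otimes\dots\otimes b_l(S_l[k])$ in a state with matrix $Q$. Let $U_k$ be the block diagonal matrix of the same size whose $l$-th block is $\mu_lI$.

For $p\in\{0,1,\dots,\infty\}$, we define
\begin{equation}\label{eq:Wp}
\begin{aligned}
W_p(\mu)\triangleq\max_{\pi}\quad&\sum_{i=1}^L\nu_i\,\E_{\pi_i}[J]\\
\text{s.t.}\quad&\sum_{i=1}^L\nu_i\,\E_{\pi_i}[M_k(Q)]\preceq U_k\quad\text{for all integers }1\le k\le p.
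\end{aligned}
\end{equation}
The constraints say that, averaged over the fading, the estimation error of a sum of user signals does not exceed their weighted energy. The feasible sets are weakly compact, decrease with $p$, and contain the point mass at the perfect state. Hence, the maximum is attained, and
\begin{equation}\label{eq:limit}
W_\infty(\mu)=\lim_{p\to\infty}W_p(\mu).
\end{equation}

\section{Upper and Lower Bounds}\label{sec:bounds}

We begin with a lower bound on $W^*(\mu)$. We then give a general hybrid scheme, and a particular choice of its analog layer.

\subsection{Fading Side Information Lower Bound}

\begin{lemma}\label{lem:converse}
$W^*(\mu)\ge W_\infty(\mu)$.
\end{lemma}

\begin{proof}
Fix a code. The constant $1$ and the entries of $b_l$ form an orthonormal basis for the functions of $S_l$. We can thus expand coordinate $t$ of encoder $l$ as
\[
x_{l,t}(s_l^n)=\sum_{\mathcal I\subseteq[n]}\Big\langle\theta_{l,t,\mathcal I},\ \bigotimes_{j\in\mathcal I}b_l(s_l[j])\Big\rangle .
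\]
Stack the coefficients of the $L$ users into one vector $\theta_{t,\mathcal I}$. By orthonormality,
\begin{equation}\label{eq:parseval}
\sum_l\mu_l\E|X_l|^2\ge\sum_t\sum_{\mathcal I\ne\emptyset}\theta_{t,\mathcal I}^TU_{|\mathcal I|}\theta_{t,\mathcal I}.
\end{equation}

Pass every source letter through (\ref{eq:SI}) with the same gain $\gamma$, and let $S'^n$ be a posterior sample given $(V_i^n,T_\gamma^n)$. The pairs $(S[j],S'[j])$ are independent, with distribution $Q=Q_i(\gamma)$. Terms with different sets $\mathcal I$ are uncorrelated, since some time index carries a single zero-mean factor. Therefore,
\begin{align*}
\mmse(X|V_i^n,T_\gamma^n)&=\E|x(S^n)|^2-\E\ip{x(S^n)}{x(S'^n)}\\
&=\sum_t\sum_{\mathcal I\neq\emptyset}\theta_{t,\mathcal I}^TM_{|\mathcal I|}(Q)\theta_{t,\mathcal I}.
\end{align*}
Apply Lemma~\ref{lem:tangent} with $A=(\gamma^{1/2}e(S[j]))_{j\in[n]}$, $B=X$ and $V=V_i^n$. Written in terms of conditional entropies, it gives
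\begin{equation}\label{eq:perstate}
2H(S^n|V_i^n,Y)\ge nJ-\sum_t\sum_{\mathcal I\ne\emptyset}\theta_{t,\mathcal I}^TM_{|\mathcal I|}(Q)\theta_{t,\mathcal I},
\end{equation}
with $J=J_i(\gamma)$. By continuity, (\ref{eq:perstate}) holds for every $(J,Q)\in\mathcal T_i$.

Let $\pi$ attain $W_\infty(\mu)$. Average (\ref{eq:perstate}) over $\pi_i$, multiply by $\nu_i$, and sum over $i$. The constraints in (\ref{eq:Wp}), together with (\ref{eq:parseval}), yield
\[
\sum_l\mu_l\E|X_l|^2+2\sum_i\nu_iH(S^n|V_i^n,Y)\ge nW_\infty(\mu).
\]
The entropies are $o(n)$ by Fano's inequality.
\end{proof}

\subsection{Hybrid Digital-Analog Transmission}

The users first send analog signals on shared channel uses. The output then serves as side information for a digital layer, as in systematic coding \cite{SVZ}.

\begin{lemma}\label{lem:hybrid}
For any $n$ and any maps $x_1,\dots,x_L$, with channel output $Y$,
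\begin{equation}\label{eq:hybrid}
W^*(\mu)\le\frac1n\sum_l\mu_l\E|X_l|^2+\frac2n\sum_i\nu_iH(S^n|V_i^n,Y).
\end{equation}
\end{lemma}

\begin{proof}
Apply the maps to many independent blocks of length $n$. By the Slepian--Wolf theorem \cite{SW}, the receiver recovers the sources in the order $1,\dots,L$ if user $l$ supplies a bin index at any rate above $H(S_l^n|V_l^n,Y)$ nats per block. The indices are sent on separate channel uses, where any energy above $2$ per nat suffices \cite{Verdu}. Finally, the chain rule gives $\sum_l\mu_lH(S_l^n|V_l^n,Y)=\sum_i\nu_iH(S^n|V_i^n,Y)$.
\end{proof}

With $x_l=0$ we obtain separate source and channel coding (SSCC), whose weighted energy is $2\sum_i\nu_iH(S|V_i)$. This equals $W_0(\mu)$, since (\ref{eq:subgrad}) with $\gamma'=0$ shows that $J$ is largest at zero gain.

\subsection{Polynomial Analog Layer}\label{ssec:poly}

Fix a finite degree $p$ and matrices $\Lambda_k\succeq0$, $k\in[p]$, where $\Lambda_k$ has the size of $U_k$. Factor $\Lambda_k=\Theta_k^T\Theta_k$, and split $\Theta_k=[\Theta_{k,1}\ \cdots\ \Theta_{k,L}]$ in the same way as $B^{(k)}$. For every $k\in[p]$ and every $(j_1,\dots,j_k)\in[n]^k$, the users transmit simultaneously on new channel uses. User $l$ sends
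\begin{equation}\label{eq:scheme}
n^{-(k-1)/2}\,\Theta_{k,l}\big(b_l(S_l[j_1])\otimes\dots\otimes b_l(S_l[j_k])\big).
\end{equation}
Products of a few symbols remain correlated across users. For $k\ge2$ they are also numerous, so each can be sent at low power, where the channel is most energy efficient.

Let $\hat Q=\frac1n\sum_je(s[j])e(s'[j])^T$ be the joint type of two source blocks. Summing over the index tuples gives
\begin{equation}\label{eq:kernel}
\ip{x(s^n)}{x(s'^n)}=n\,\xi(\hat Q),\qquad
\xi(Q)\triangleq\sum_{k=1}^p\ip{\Lambda_k}{B^{(k)T}Q^{\otimes k}B^{(k)}}.
\end{equation}
The same computation for a single user, with the law of large numbers, gives
\begin{equation}\label{eq:energy}
\lim_{n\to\infty}\frac1n\sum_l\mu_l\E|X_l|^2=\sum_{k=1}^p\ip{\Lambda_k}{U_k}.
\end{equation}
The next lemma bounds the uncertainty left for the digital layer.

\begin{lemma}\label{lem:poly}
For the maps (\ref{eq:scheme}) and every $i\in[L]$,
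\begin{equation}
\limsup_{n\to\infty}\frac2nH(S^n|V_i^n,Y)\le\max_{(J,Q)\in\mathcal T_i}\Big\{J-\sum_{k=1}^p\ip{\Lambda_k}{M_k(Q)}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The proof is in Appendix~\ref{app:poly}.
\end{proof}

\section{Optimality of Polynomial Hybrid Transmission}\label{sec:opt}

In Lemma~\ref{lem:poly}, the performance of a given analog layer is set by its least favorable state. Choosing the layer is therefore a game against the state. The mixed strategies of the opponent are exactly the fading distributions of the lower bound.

\begin{theorem}\label{th:main}
For every finite-alphabet source, every $L$ and every $\mu$, the minimum weighted energy is
\begin{equation}
W^*(\mu)=W_\infty(\mu).
\end{equation}
Hybrid transmission with a polynomial analog layer of degree $p$ achieves any weighted energy above $W_p(\mu)$, and hence approaches $W^*(\mu)$ as $p\to\infty$.
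\end{theorem}

\begin{proof}
Fix a finite $p$. By Lemma~\ref{lem:hybrid}, (\ref{eq:energy}) and Lemma~\ref{lem:poly}, the scheme achieves any weighted energy above
\begin{align*}
&\inf_{\Lambda_k\succeq0}\Big\{\sum_k\ip{\Lambda_k}{U_k}+\sum_i\nu_i\max_{(J,Q)\in\mathcal T_i}\Big[J-\sum_k\ip{\Lambda_k}{M_k(Q)}\Big]\Big\}\\
&\quad\stackrel{(a)}{=}\inf_{\Lambda_k\succeq0}\max_\pi\Big\{\sum_i\nu_i\E_{\pi_i}[J]+\sum_k\Big\langle\Lambda_k,\,U_k-\sum_i\nu_i\E_{\pi_i}[M_k(Q)]\Big\rangle\Big\}\\
&\quad\stackrel{(b)}{=}W_p(\mu).
\end{align*}
Step $(a)$ replaces a maximum over states by a maximum over their distributions. For $(b)$, the expression in braces is continuous and affine in each argument, both domains are convex, and the set of $\pi$ is compact. The minimax theorem \cite{Sion} thus allows us to exchange the two operations. The infimum is then $-\infty$ unless $\pi$ is feasible in (\ref{eq:Wp}), in which case it is the objective of (\ref{eq:Wp}).

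Hence, $W^*(\mu)\le W_p(\mu)$ for every $p$. The theorem follows from (\ref{eq:limit}) and Lemma~\ref{lem:converse}.
\end{proof}

\section{Finite Degree Results}\label{sec:finite}

Theorem~\ref{th:main} involves only a single-letter channel, but it has infinitely many moment constraints. For finite $p$, Carath\'eodory's theorem shows that finitely many states suffice, so $W_p(\mu)$ is a finite-dimensional optimization. We now bound the error of this truncation.

Let $C_{lm}\triangleq\E[b_l(S_l)b_m(S_m)^T]$. Its operator norm is the maximal correlation of $S_l$ and $S_m$. Let $\rho$ be the largest of these norms over $l\ne m$. We have $\rho<1$ unless two of the sources share a nonconstant common function \cite{Witsenhausen}.

\begin{theorem}\label{th:rate}
For every finite $p\ge0$,
\begin{equation}
\frac{W_p(\mu)}{1+(L-1)\rho^{p+1}}\le W^*(\mu)\le W_p(\mu).
\end{equation}
\end{theorem}

\begin{proof}
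Consider a state in $\mathcal T_i$. The sources of users $l<i$ are known, so their block rows and columns in $M_k(Q)$ vanish. On the remaining blocks,
\[
M_k(Q)\preceq[C_{lm}^{\otimes k}]_{l,m\ge i}\preceq\big(1+(L-1)\rho^k\big)I.
\]
Since $\sum_{i\le l}\nu_i=\mu_l$, every fading distribution satisfies
\[
\sum_i\nu_i\E_{\pi_i}[M_k(Q)]\preceq\big(1+(L-1)\rho^k\big)U_k.
\]
Let $\pi$ attain $W_p(\mu)$, and let $\alpha=(1+(L-1)\rho^{p+1})^{-1}$. Use $\pi_i$ with probability $\alpha$, and the perfect state otherwise. This multiplies the objective and the left side of every constraint by $\alpha$. The result is feasible for all $k$, so $W_\infty(\mu)\ge\alpha W_p(\mu)$.
\end{proof}

For $p=0$, Theorem~\ref{th:rate} is the usual maximal correlation bound on the gain over SSCC. Each additional degree multiplies the bound on the relative error by $\rho$.

\begin{corollary}
SSCC minimizes the total energy if and only if the sources are pairwise independent.
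\end{corollary}

\begin{proof}
Pairwise independence means $\rho=0$, and then $W^*=W_0$. Otherwise, two users have zero-mean, unit-variance functions of their sources with correlation $\rho>0$. Let them send these functions with amplitude $\sqrt\epsilon$. This costs energy $2\epsilon$ and gives $2I(S;Y)=2(1+\rho)\epsilon+o(\epsilon)$. By (\ref{eq:hybrid}) with $n=1$, we have $W^*<W_0$.
\end{proof}

We give two examples, both for the total energy of two users. The first shows that the fading is needed. Let $S_1=S_2$, take $b_1=b_2$, and put $A=B_1^TQB_1$, so that $0\preceq A\preceq I$. The constraints reduce to $\E[A^{\otimes k}]\succeq I/2$ for all $k$. A static state meets them only if $A=I$. This forces $Q=\Delta$ and, by (\ref{eq:subgrad}), $J=0$, so the static bound is zero. In contrast, side information that is perfect or absent with equal probabilities is feasible and gives $H(S)$. This is the energy of fully coherent transmission.

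For the second example, let $S_1,S_2$ be uniform on $\{\pm1\}$ with $\E[S_1S_2]=\rho\ge0$. Take $b_l(s_l)=s_l$ and write $A_{lm}=\E[S_lS_m']$. Then
\begin{equation}\label{eq:M2}
M_k=\begin{bmatrix}1-A_{11}^k&\rho^k-A_{12}^k\\ \rho^k-A_{12}^k&1-A_{22}^k\end{bmatrix}.
\end{equation}
We may average any fading distribution with its image under the exchange of the users. The eigenvectors of $\E[M_k]$ are then $(1,\pm1)$. The constraint along $(1,-1)$ always holds, because $2|A_{12}|^k\le A_{11}^k+A_{22}^k$. The constraint along $(1,1)$ is
\begin{equation}\label{eq:moments}
\E[m_k(A)]\ge2\rho^k,\qquad m_k(A)\triangleq A_{11}^k+A_{22}^k+2A_{12}^k .
\end{equation}
Thus the minimum total energy is the largest $\E[J]$ subject to the scalar constraints (\ref{eq:moments}) for all $k\ge1$.

\section{High Resolution Analysis}\label{sec:gauss}

For Gaussian sources the value of each state has a closed form. Let $S=(S_1,S_2)$ be zero-mean Gaussian with covariance $C$, where $C_{11}=C_{22}=1$ and $C_{12}=\rho\in[0,1)$. Let $W^*_{\rm G}(D)$ be the minimum total energy per source pair that allows each component to be reconstructed with mean squared error $D$.

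The side information is now $T=\Gamma S+Z$, with a random $2\times2$ gain $\Gamma$. This is a matrix version of the channel in \cite{EG}. We describe the state by the covariance $A$ of $\E[S|T]$. For $0\preceq A\preceq C$, define
\begin{equation}
\Psi(A)\triangleq-\log\det(I-C^{-1}A)-\tr(C^{-1}A),
\end{equation}
with $\Psi(A)=\infty$ if $C-A$ is singular. Let
\begin{equation}\label{eq:G}
G(\rho)\triangleq\min\big\{\E[\Psi(A)]:\ \E[m_k(A)]\ge2\rho^k\text{ for all }k\ge1\big\},
\end{equation}
where the minimum is over the distributions of $A$.

\begin{theorem}\label{th:gauss}
For every $D>0$,
\begin{equation}\label{eq:gauss}
W^*_{\rm G}(D)\ge\log\frac{1-\rho^2}{D^2}-G(\rho),
\end{equation}
and the difference between the two sides tends to zero as $D\to0$.
\end{theorem}

\begin{proof}
The proof is in Appendix~\ref{app:gauss}.
\end{proof}

As that proof shows, the first term in (\ref{eq:gauss}) is the high resolution energy of SSCC. An analog layer reduces it by $\frac1n(2I(S^n;Y)-\E|X_1|^2-\E|X_2|^2)$, and $G(\rho)$ is the largest possible saving. We now compare it with the saving of linear maps.

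\begin{proposition}
Let $\psi(z)\triangleq-\log(1-z)-z$ and $z_0\triangleq\rho/(1+\rho)$. A linear analog layer saves at most $\psi(z_0)$, whereas
\begin{equation}
2\psi(z_0)\le G(\rho)\le\tfrac12\psi(2z_0).
\end{equation}
In particular, $G(\rho)=\rho^2+O(\rho^3)$ as $\rho\to0$.
\end{proposition}

\begin{proof}
For linear maps, apply Hadamard's inequality in an eigenbasis of the covariance of $S^n$. A direction with eigenvalue $c$ contributes at most $\max_{t\ge0}\{\log(1+ct)-t\}$ to the saving. This is $\psi(z_0)$ for $c=1+\rho$, and zero for $c=1-\rho$.

For the upper bound, let all four entries of $A$ equal $\rho$ with probability $1/2$, and let $A=0$ otherwise. Every constraint in (\ref{eq:G}) holds with equality. In the first state, the only nonzero eigenvalue of $C^{-1}A$ is $2z_0$.

For the lower bound, the ordered eigenvalues of $C^{-1}A$ are at least those of $A/(1+\rho)$. For $k\ge2$, the entrywise $k$-norm of a matrix is at most its Schatten $k$-norm, so $m_k(A)\le\tr(A^k)$. Since $\psi(z)=\sum_{k\ge2}z^k/k$, we get
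\[
\Psi(A)\ge\sum_{k\ge2}\frac{m_k(A)}{k(1+\rho)^k}.
\]
Taking expectations and using the constraints gives $G(\rho)\ge2\psi(z_0)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have characterized the energies with which arbitrarily correlated finite-alphabet sources can be sent losslessly over a Gaussian MAC with unlimited bandwidth. The converse averages over the states of a fictitious block-fading side information channel. The achievable scheme sends uncoded polynomials of the sources, followed by bin indices. The design of the fading distribution and the design of the polynomials are dual problems, which is why the bounds meet. When no two sources have a common part, the loss from limiting the degree decays exponentially.

For a bivariate Gaussian source, the same method determines the minimum energy at high resolution. The optimal saving over separate coding is at least twice that of a linear analog layer. Our scheme uses of the order of $n^p$ channel uses for $n$ source letters, and the problem with a finite bandwidth ratio remains open.

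\appendices

\section{Proof of Lemma~\ref{lem:poly}}\label{app:poly}

We drop the index $i$. We give the receiver weak side information, which makes the joint type of the source and a posterior sample concentrate. We then apply Lemma~\ref{lem:tangent} with the roles of the two observations reversed relative to the converse.

\subsection{Adding Weak Side Information}

For a $K\times K$ matrix $R$, let
\[
a_R(s^n)\triangleq\big(x(s^n),Re(s[1]),\dots,Re(s[n])\big),\qquad O_R\triangleq a_R(S^n)+Z,
\]
with the same $Z$ for all $R$. The quantity $\Phi_n(\gamma)\triangleq\frac2nH(S^n|V^n,O_R)$ depends on $R$ only through $\gamma=R^TR$. We must bound $\limsup\Phi_n(0)$.

Let $S'^n$ be a posterior sample given $(V^n,O_R)$, and let $\hat Q$ be the joint type of $(S^n,S'^n)$. As in Section~\ref{sec:prelim}, $0\preceq\E[\hat Q]\preceq\Delta$. Lemma~\ref{lem:tangent} gives
\[
\Phi_n(\gamma')\ge\Phi_n(\gamma)-\ip{\gamma'-\gamma}{\Delta-\E[\hat Q]}\qquad\text{for all }\gamma'\succeq0.
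\]
Hence, the bounded functions $\Phi_n$ are convex and uniformly Lipschitz. Pass to a subsequence along which $\Phi_n(0)$ tends to its upper limit and $\Phi_n$ converges locally uniformly to some $\Phi$. Being convex, $\Phi$ is differentiable at almost every positive definite $\gamma$. Fix such a $\gamma$, and set
\[
R=\gamma^{1/2},\qquad Q\triangleq\Delta+\nabla\Phi(\gamma),
\]
where the gradient is a symmetric matrix.

\subsection{Concentration of the Joint Type}

We show that $\hat Q\to Q$ in probability. For any matrix $R'$, define
\[
F_n(R,R')\triangleq\log\sum_{s^n}P(s^n|V^n)\exp\Big(\ip{a_R(s^n)}{O_{R'}}-\tfrac12|a_R(s^n)|^2\Big).
\]
This is the logarithm of the density of $O_R$ given $V^n$, relative to the standard Gaussian measure, evaluated at $O_{R'}$. By the nonnegativity of relative entropy,
\begin{equation}\label{eq:mismatch}
\E[F_n(R,R')]\le\E[F_n(R',R')]=c_n+\frac n2\big(\ip{R'^TR'}{\Delta}+\Phi_n(R'^TR')\big),
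\end{equation}
where $c_n=\frac12\E|X|^2-nH(S|V)$. The equality follows from $I(S^n;O_{R'}|V^n)=\frac12\E|a_{R'}(S^n)|^2-\E[F_n(R',R')]$.

Next, we claim that $\mathrm{Var}\,F_n(R,R')=O(n)$ for fixed $R,R'$. By (\ref{eq:kernel}), all inner products among the vectors $a_R(\cdot)$ and $a_{R'}(\cdot)$ are $n$ times fixed polynomials of joint types. They are thus $O(n)$, and they change by $O(1)$ when the letters at one time index change.

Given $S^n$, the gradient of $F_n$ in $Z$ has squared norm at most $\max|a_R(s^n)|^2=O(n)$. The Gaussian Poincar\'e inequality \cite{BLM} then bounds the conditional variance by $O(n)$.

It remains to treat $g(S^n)\triangleq\E[F_n|S^n]$. Define $g_j$ in the same way, but with letter $j$ replaced by a fixed element of $\mathcal S$ in the arguments of both $a_R$ and $a_{R'}$. The variable $s[j]$ then sums out, so $g_j$ does not depend on $S[j]$. This replacement changes the nonrandom part of each exponent by $O(1)$. It also changes each covariance of the Gaussian vector $(\ip{a_R(s^n)}{Z})_{s^n}$ by $O(1)$.

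Suppose that two independent centered Gaussian vectors $\omega,\omega'$ have covariances that differ by at most $c$ in every entry. For nonnegative weights $w_s$, Gaussian integration by parts bounds the derivative of $\E\log\sum_sw_s\exp(\sqrt t\,\omega_s+\sqrt{1-t}\,\omega'_s)$ in $t$ by $c$ in absolute value. Consequently, $|g-g_j|=O(1)$ uniformly. The Efron--Stein inequality \cite{BLM} gives $\mathrm{Var}\,g\le\sum_j\E(g-g_j)^2=O(n)$, which proves the claim.

Now take any $K\times K$ matrix $\Omega$, any $t>0$, and $R'=R+tR^{-1}\Omega^T$. Then $\ip{a_R(s^n)}{O_{R'}-O_R}=t\sum_j\Omega(S[j],s[j])$, and therefore
\begin{equation}\label{eq:mgf}
\frac1n\log\E\big[e^{nt\ip{\Omega}{\hat Q}}\,\big|\,S^n,Z\big]=\frac1n\big(F_n(R,R')-F_n(R,R)\big).
\end{equation}
We have $R'^TR'=\gamma+t(\Omega+\Omega^T)+O(t^2)$. By (\ref{eq:mismatch}) and the differentiability of $\Phi$ at $\gamma$, the upper limit in $n$ of the mean of (\ref{eq:mgf}) is at most $t\ip{\Omega}{Q}+o(t)$. Its variance tends to zero.

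Given $\delta>0$, we can thus choose $t$ such that (\ref{eq:mgf}) is at most $t(\ip{\Omega}{Q}+\delta/2)$ with probability tending to one. On this event, Markov's inequality gives
\[
\Pr\big[\ip{\Omega}{\hat Q-Q}>\delta\,\big|\,S^n,Z\big]\le e^{-nt\delta/2}.
\]
Taking for $\Omega$ each matrix with a single nonzero entry $\pm1$ proves that $\hat Q\to Q$ in probability. Since $\hat Q$ is bounded, $\E[\hat Q]\to Q$, and so $0\preceq Q\preceq\Delta$.

\subsection{Bounding the Conditional Entropy}

By (\ref{eq:kernel}) and the convergence just proved,
\[
\frac1n\mmse(a_R(S^n)|V^n,O_R)\to\xi(\Delta)-\xi(Q)+\ip{\gamma}{\Delta-Q}.
\]
For $\gamma'\succeq0$, apply Lemma~\ref{lem:tangent} with $A=a_R(S^n)$ and $B=(\gamma'^{1/2}e(S[j]))_{j\in[n]}$. In the limit,
\[
\eta(\gamma')\ge\Phi(\gamma)+\xi(\Delta)-\xi(Q)+\ip{\gamma-\gamma'}{\Delta-Q}.
\]
Drop the nonnegative term $\ip{\gamma}{\Delta-Q}$, and let $\gamma\to0$ through points of differentiability. We obtain
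\begin{equation}\label{eq:supinf}
\limsup_{n\to\infty}\frac2nH(S^n|V^n,Y)\le\sup_{0\preceq Q\preceq\Delta}\ \inf_{\gamma'\succeq0}\big\{\eta(\gamma')+\ip{\gamma'}{\Delta-Q}-\xi(\Delta)+\xi(Q)\big\}.
\end{equation}

Finally, we replace $Q$ by a state. Fix $0\preceq Q\preceq\Delta$ and $\epsilon\in(0,1)$. The function $\eta(\gamma')+\ip{\gamma'}{\Delta-Q+\epsilon I}$ is continuous and at least $\epsilon\tr\gamma'$. It therefore has a minimizer $\bar\gamma\succeq0$. Let $(\bar J,\bar Q)$ be the state of $\bar\gamma$.

By (\ref{eq:subgrad}), $Q(\gamma')-\Delta$ is a subgradient of $\eta$ at every $\gamma'\succeq0$. Since it is continuous, it gives the directional derivatives of $\eta$, also on the boundary of the cone. Optimality of $\bar\gamma$ then means $\ip{\gamma'-\bar\gamma}{\bar Q-Q+\epsilon I}\ge0$ for all $\gamma'\succeq0$, that is,
\[
Q\preceq\bar Q+\epsilon I,\qquad\ip{\bar\gamma}{\bar Q-Q+\epsilon I}=0.
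\]
The second relation gives $\eta(\bar\gamma)+\ip{\bar\gamma}{\Delta-Q}\le\bar J$. Kronecker powers preserve the order of positive semidefinite matrices, so the first gives $\xi(Q)\le\xi(\bar Q+\epsilon I)\le\xi(\bar Q)+c\epsilon$, where $c$ depends only on $\xi$. The infimum in (\ref{eq:supinf}) is thus at most
\[
\bar J-\xi(\Delta)+\xi(\bar Q)+c\epsilon=\bar J-\sum_k\ip{\Lambda_k}{M_k(\bar Q)}+c\epsilon.
\]
Maximizing over the states and letting $\epsilon\to0$ proves the lemma.

\section{Proof of Theorem~\ref{th:gauss}}\label{app:gauss}

\subsection{Converse}

Take a distribution attaining (\ref{eq:G}), and make it symmetric under the exchange of the users. Since $G(\rho)$ is finite, $C-A$ is nonsingular almost surely. For each such $A$, choose $\Gamma$ with
\begin{equation}\label{eq:Gamma}
\Gamma^T\Gamma=(C-A)^{-1}-C^{-1}.
\end{equation}
The posterior covariance of $S$ given $T=\Gamma S+Z$ is $C-A$, and $2I(S;T)-\mmse(\Gamma S|T)=\Psi(A)$. Lemma~\ref{lem:tangent} gives
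\[
2I(S^n;Y)\le n\Psi(A)+\mmse(X|T^n).
\]

Expand each coordinate of the two encoders in the orthonormal Hermite polynomials $h_\alpha$ on $\R^n$. The source and a posterior sample are jointly Gaussian with cross-covariance $A$. By Mehler's formula, $\E[h_\alpha(S_l^n)h_\beta(S_m'^n)]$ equals $A_{lm}^{|\alpha|}$ if $\alpha=\beta$, and zero otherwise. Hence, a pair $\theta\in\R^2$ of coefficients of degree $k\geq1$ contributes $\theta^TM_k\theta$ to $\mmse(X|T^n)$, with $M_k$ as in (\ref{eq:M2}).

As shown there, symmetry and (\ref{eq:moments}) imply $\E[M_k]\preceq I$. Averaging over $A$, we get
\[
2I(S^n;Y)\le nG(\rho)+\E|X_1|^2+\E|X_2|^2 .
\]
If both distortions are at most $D$, then $h(S^n|Y)\le n\log(2\pi eD)$, so $2I(S^n;Y)\ge n\log((1-\rho^2)/D^2)$. This proves (\ref{eq:gauss}).

\subsection{Analog Layer}

Fix $\lambda_1,\dots,\lambda_p\ge0$ and put $\zeta(A)\triangleq\sum_k\lambda_km_k(A)$. Let $q$ be a finite-valued function such that $q(S_1)$ has zero mean and unit variance. Consider the finite source $\tilde S=(q(S_1),q(S_2))$, with covariance $\tilde C$. For every $k\in[p]$ and every index tuple, user $l$ sends
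\[
\sqrt{\lambda_k}\,n^{-(k-1)/2}\,\tilde S_l[j_1]\cdots\tilde S_l[j_k].
\]
This is an instance of (\ref{eq:scheme}), and its total energy per source pair tends to $2\sum_k\lambda_k$. Here $\xi(Q)=\zeta(A)$, where $A=\sum_{s,s'}Q(s,s')ss'^T$. If $0\preceq Q\preceq\Delta$, then $0\preceq A\preceq\tilde C$. Restricting (\ref{eq:supinf}) to side information of the form $\Gamma\tilde S+Z$ gives
\begin{multline}\label{eq:quant}
\liminf_{n\to\infty}\frac2nI(S^n;Y)\ge\inf_{0\preceq A\preceq\tilde C}\ \sup_\Gamma\big\{2I(\tilde S;\Gamma\tilde S+Z)\\
-\ip{\Gamma^T\Gamma}{\tilde C-A}+\zeta(\tilde C)-\zeta(A)\big\}.
\end{multline}

Take a sequence of functions $q$ with $\E(q(S_1)-S_1)^2\to0$, so that $\tilde C\to C$. Any subsequence has a further subsequence along which near-minimizers in (\ref{eq:quant}) converge to some $A$ with $0\preceq A\preceq C$. For fixed $\Gamma$, lower semicontinuity of mutual information gives $\liminf2I(\tilde S;\Gamma\tilde S+Z)\ge\log\det(I+\Gamma C\Gamma^T)$. Moreover,
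\[
\sup_\Gamma\big\{\log\det(I+\Gamma C\Gamma^T)-\ip{\Gamma^T\Gamma}{C-A}\big\}\ge\Psi(A).
\]
This follows from (\ref{eq:Gamma}) or, if $C-A$ is singular, by letting $\Gamma$ grow along its kernel. Since $\zeta(C)=2\sum_k\lambda_k(1+\rho^k)$, the saving $\frac1n(2I(S^n;Y)-\E|X_1|^2-\E|X_2|^2)$ can be made to exceed any number below
\begin{equation}\label{eq:dual}
\inf_{0\preceq A\preceq C}\Big\{\Psi(A)+\sum_k\lambda_k\big(2\rho^k-m_k(A)\big)\Big\}.
\end{equation}

Let $G_c$ be the value of (\ref{eq:G}) with $\Psi$ replaced by the continuous function $\min\{\Psi,c\}$. By the minimax argument of Theorem~\ref{th:main}, the supremum of (\ref{eq:dual}) over $p$ and $\lambda$ is at least $G_c$. As $c\to\infty$, a weak limit point of the minimizers for $G_c$ is feasible. It satisfies $\E[\min\{\Psi,c'\}]\le\lim G_c$ for every $c'$, so $G_c\to G(\rho)$. Hence, for every $\epsilon>0$ there are an $n$ and maps $x_1,x_2$ whose saving is at least $G(\rho)-\epsilon$.

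\subsection{Digital Layer}

Fix these maps and apply them to many independent blocks. Let $\hat S_l^n=S_l^n+\sqrt D Z_l$, with $Z_1$, $Z_2$ and the channel noise independent. The Berger--Tung scheme with decoder side information \cite{Gastpar} attains the distortion $D$ of these test channels at any sum rate above
\[
I(S^n;\hat S^n|Y)=I(S^n;\hat S^n)-I(\hat S^n;Y)
\]
nats per block. As $D\to0$,
\[
\frac2nI(S^n;\hat S^n)=\log\det(I+C/D)=\log\frac{1-\rho^2}{D^2}+o(1),
\]
and $\liminf I(\hat S^n;Y)\ge I(S^n;Y)$ by lower semicontinuity. Sending the indices at an energy arbitrarily close to $2$ per nat gives
\[
\limsup_{D\to0}\Big(W^*_{\rm G}(D)-\log\frac{1-\rho^2}{D^2}\Big)\le-G(\rho)+\epsilon.
\]
Since $\epsilon$ is arbitrary, the theorem follows.

\end{document}
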